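\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\BBM}{\mathrm{BBM}}

\title{A short proof of the branching Brownian limit for selection\\
in the spatial $\Lambda$-Fleming-Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etheridge, Freeman, Penington and Straulino showed that in dimensions $d\geq2$, with
neighbourhood size held fixed, the diffusively rescaled dual of the spatial
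$\Lambda$-Fleming-Viot process with selection converges to branching Brownian motion.
We give a short, self-contained proof that treats all $d\geq 2$ together.

The separation of two lineages has symmetric jump rates, and this bounds its Green function.
One subharmonic function then yields both the limiting branching rate and the absence of
later interactions. Inspecting the dual on a deterministic time grid reduces the rest to
Donsker's theorem.
\end{abstract}

\section{Introduction}\label{intro}

Our aim is to give a short proof of a theorem of \citet{EFPS2017}. The theorem is motivated by
a question from genetics: how strong must selection be, in a population spread over $\R^d$,
before it shows in the genealogy of a sample? Mathematically, it identifies the scaling limit
of a system of branching and coalescing random walks.

The deterministic theory of the spread of a favoured gene goes back to \citet{Fisher1937}. The
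spatial $\Lambda$-Fleming-Viot process \citep{E2008,BEV2010} accounts for the randomness of
reproduction without subdividing space. \citet{EVY2020} added selection, and studied limits in
which the proportion of the local population replaced in one event, called the impact, tends
to zero. If the impact is instead kept fixed, which means that neighbourhood size is bounded,
then two newly created ancestral lineages have a substantial chance of merging at once. In one
dimension the limit of the lineages is then the Brownian net \citep{EFS2017}. The theorem of
\citet{EFPS2017} says that for $d\geq2$ it is branching Brownian motion. The hard case is
$d=2$. There, at stage $n$ of the rescaling, a lineage branches at a rate of order $\log n$ and
only a fraction of order $1/\log n$ of the branches survive.

The published proof is written out for $d=2$ and uses thirteen lemmas. It splits the
separation of two lineages into inner and outer excursions, estimates these by Skorohod
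embedding, and obtains the branching rate by comparing different scales. It then builds a
process in which some branching is suppressed, couples it quantitatively to Brownian motion,
and recovers the dual by splicing Poisson point processes. The proof below uses four lemmas and
needs none of these steps, although it keeps the plan of cutting the dual into independent
pieces indexed by a binary tree. Its only outside inputs are textbook facts: the mean value
property, Dynkin's formula, optional stopping, Doob's inequality, Wald's identity, Donsker's
theorem and Skorohod's representation theorem.

Section~\ref{model} contains the model, the theorem and a sketch of the argument.
Section~\ref{background} describes what we take from earlier work, and the proof is in
Section~\ref{proof}.

\section{The model and main result}\label{model}

\subsection{The model}

The theorem concerns only the dual process, so we do not define the process of gene
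frequencies. Time always runs forwards for the dual.

Fix $d\geq2$, an impact $u\in(0,1]$ and a non-zero finite measure $\mu$ on $(0,\mc R]$, where
$\mc R<\infty$ is the largest point of the support of $\mu$. Write $B_r(x)$ for the closed ball
of radius $r$ about $x$, $B_r=B_r(0)$, and $|D|$ for the volume of a set $D$. Put
$A_r(z)=|B_r\cap B_r(z)|$.

\begin{defn}[The dual]\label{dual}
Let $s\in[0,1]$. The dual is a finite system of particles in $\R^d$, driven by a Poisson point
process of events $(t,x,r)$ with intensity $dt\otimes dx\otimes\mu(dr)$. Independently, each
event is \emph{selective} with probability $s$ and \emph{neutral} otherwise. At time $t$ the
event marks each particle in $B_r(x)$ independently with probability $u$. If it marks any, the
marked particles are removed and replaced by one \emph{parent} if the event is neutral, or by a
first and a second parent if it is selective. The parents are placed independently and
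uniformly in $B_r(x)$.
\end{defn}

A \emph{lineage} is a path that follows a particle and, whenever that particle is marked, moves
to one of the parents of the event. A \emph{branching} is a selective event that marks at least
one particle.

Consider a lineage whose choice between first and second parents is made before each event. If
it is at $y$, then the centres of balls of radius $r$ that cover both $y$ and $y+z$ fill a
volume $A_r(z)$. So, whatever the other particles do, it makes jumps of size $z$ at rate
$m(z)\,dz$, where
\[
m(z)=u\int\frac{A_r(z)}{|B_r|}\,\mu(dr).
\]
The function $m$ is bounded and radial, and $m(z)>0$ if and only if $|z|<2\mc R$. Set
\[
\lambda=\int m(z)\,dz=u\int|B_r|\,\mu(dr),\qquad \sigma^2=\frac1d\int|z|^2m(z)\,dz .
\]

\subsection{The main result}

For $n\geq2$ let
\[
s_n=\frac{b_n}{n},\qquad
b_n=\begin{cases}\log n,& d=2,\\ 1,& d\geq3,\end{cases}\qquad
\mc R_n=\frac{\mc R}{\sqrt n}.
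\]
The \emph{rescaled dual} is the image of the dual with $s=s_n$ under
$(t,x)\mapsto(t/n,x/\sqrt n)$. Let $\mc P^{(n)}(p)$ be the set of all its lineages when it
starts from one particle at $p$. Let $\BBM(p,V)$ be the set of paths of a binary branching
Brownian motion that starts at $p$, branches at rate $V$, and has variance $\sigma^2$ per
coordinate per unit time.

\begin{theorem}[{\citealp[Theorem~2.7]{EFPS2017}}]\label{main}
Let $d\geq2$. There is a constant $V\in(0,\infty)$ with the following property. Given
$T<\infty$, $p\in\R^d$ and $\epsilon>0$, for every sufficiently large $n$ one can couple
$\mc P^{(n)}(p)$ and $\BBM(p,V)$ so that, with probability at least $1-\epsilon$, for each path
$l$ in either set there is a path $l'$ in the other with
$\sup_{t\leq T}|l(t)-l'(t)|\leq\epsilon$.
\end{theorem}

By a \emph{walk} we mean a compound Poisson process with jump intensity
$m_n(z)=n^{1+d/2}m(\sqrt n z)$. Thus a lineage of the rescaled dual that chooses its parents in
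advance is a walk. Its neutral jumps and its selective jumps form two independent compound
Poisson processes. The second jumps at rate $\lambda b_n$. The first has intensity
$(1-s_n)m_n$, and we call such a process a \emph{neutral walk}. Walks and neutral walks are
martingales with jumps of size at most $2\mc R_n$. By Doob's $L^2$ inequality, both satisfy
\begin{equation}\label{doob}
\E\Big[\sup_{t'\leq t}|X_{t'}-X_0|\Big]\leq2\sigma\sqrt{d\,t}.
\end{equation}

\subsection{Sketch of proof}

Take $d=2$, and let $\eta_t$ be the unscaled separation of two lineages created at the same
branching. The function $f(x)=2\log^+(|x|/(2\mc R))$ is subharmonic, harmonic far from the
origin, and zero wherever the lineages can interact. Hence $\E[f(\eta_t)]$ increases, and it
does so only through time spent by $\eta$ in a bounded set. By the symmetry of the jump rates,
the mean time spent in any set before coalescence is at most a constant times the volume of the
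set. So $\E[f(\eta_t)]$ has a finite limit $\kappa$. The same bound shows that a surviving pair
is typically about $\sqrt t$ apart, where $f\approx\log t$. The survival probability is
therefore about $\kappa/\log t$, which gives $V=\lambda\kappa$.

Next, cut rescaled time into blocks so short that we never see two branchings in one block.
Run the dual until it first has more than one particle at the end of a block, and call the
result a limb. A limb is a geometric number of independent blocks, so it is close to a Brownian
path with an exponential lifetime. A binary tree of independent limbs has the same transition
rates as the dual until two limbs come within interaction range, and the function $f$ shows
that this is unlikely.

\section{Background}\label{background}

In the biological interpretation, $1/n$ is the neutral mutation rate. Theorem~\ref{main} then
says that, to be visible in genetic data, selection must be stronger by a logarithmic factor in
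the plane than in higher dimensions. We refer to Section~3 of \citet{EFPS2017} for a
discussion, and turn to the origins of the mathematics.

On the lattice, the same scaling appears in the work of \citet{DZ2007}, who prune away branches
that coalesce quickly. Their method was developed further by \citet{FGLS2023}, and
\citet{CDP2013} treat general voter model perturbations in $d\geq3$. For the present model,
\citet{EFPS2017} report that their results appear with different proofs in the thesis of
\citet{S2014}; our comparisons are with the published paper. From that paper we take the binary
tree of independent pieces, and the use of negative powers of $\log n$ as time and distance
thresholds. Our limb is a variant of their `caterpillar'. The difference is that a limb is just
the dual itself, stopped at a grid time.

The planar survival probability of order $1/\log t$ goes back to \citet{DE1951} for simple
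random walk, and Lemma~\ref{green} below can be viewed as a form of their last-visit argument.
The use of $\log|x|$ as a test function is also classical; compare the potential kernel in
\citet{Spitzer1976}. In \citet{EFPS2017} it enters as the scale function of a Bessel process,
and our Lemmas~\ref{rate} and~\ref{apart} take the place of their Lemmas~4.10 and~4.9. For
events of a single radius, \citet{CP2020} give another approach to the survival asymptotics,
based on a time change and a reflection coupling. We use no result from these papers.

\section{Proof of Theorem~\ref{main}}\label{proof}

Subsection~\ref{pairs} deals with two lineages and identifies $V$. Subsection~\ref{conv}
constructs the coupling. Asymptotic notation refers to $n\to\infty$, with $d$, $u$ and $\mu$
fixed. We use one time scale and one length scale,
\[
\delta=\delta_n=(\log n)^{-3},\qquad \gamma_n=n^{1/d-1/2}\,\delta .
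\]
Note that $b_n\sqrt\delta\to0$, $n\delta\to\infty$ and $\sqrt n\gamma_n\to\infty$.

\subsection{Pairs of paths}\label{pairs}

\subsubsection{Time spent close together}

Work with the unscaled dual. Suppose that a selective event marks a given particle, and measure
time from that event. From each of the two parents, follow the lineage that always chooses the
first parent. Let $\eta_t$ be the difference of their positions. An event that marks both
lineages merges them for good. Thus $\eta$ is absorbed at $0$, at a time $\tau\leq\infty$, and
its law does not depend on $s$.

The radius of the initial event has law $u|B_r|\mu(dr)/\lambda$, and the difference of two
independent uniform points of $B_r$ has density $A_r/|B_r|^2$. Hence $\eta_0$ has density
$m/\lambda$. From $x\neq0$, the process $\eta$ jumps to $0$ at rate $\psi(x)$ and to $y\neq 0$
at rate $q(x,y)\,dy$, where
\[
\psi(x)=u^2\!\int A_r(x)\,\mu(dr),\qquad
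q(x,y)=2u\iint\frac{\ind_{\{x,y\in B_r(c)\}}}{|B_r|}
\big(1-u\ind_{\{0\in B_r(c)\}}\big)\,dc\,\mu(dr).
\]
To see this, place the lineages at $x$ and $0$. Then $\psi(x)$ is the rate of events that mark
both. Half of $q(x,y)$ comes from events that mark only the lineage at $x$ and send it to $y$.
By reflection, events that mark only the other lineage contribute the same amount. The total
jump rate is at most $2\lambda$, and
\begin{equation}\label{qfacts}
q(x,y)=q(y,x);\qquad
q(x,y)=2m(y-x)\ \text{ and }\ \psi(x)=0\quad\text{if }|x|>2\mc R .
\end{equation}

\begin{lemma}\label{green}
There is $C<\infty$ such that $\int_0^\infty\P[\eta_t\in D]\,dt\leq C|D|$ for every Borel set
$D\subset\R^d\setminus\{0\}$.
\end{lemma}

\begin{proof}
We may assume that $|D|<\infty$. Let $Q_th(x)=\E_x[h(\eta_t);\,t<\tau]$. Then $Q_t=e^{tL}$,
where
\[
Lh(x)=\int q(x,y)\big(h(y)-h(x)\big)\,dy-\psi(x)h(x).
\]
Since $q$ is symmetric and the total rate is bounded, $L$ is a bounded symmetric operator on
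$L^2(\R^d)$. Hence so is $Q_t$. As $\psi$ is the rate of absorption,
\begin{equation}\label{reverse}
\int_0^\infty\!\!\int\psi(x)\,Q_t\ind_D(x)\,dx\,dt
=\int_D\int_0^\infty Q_t\psi(y)\,dt\,dy
=\int_D\P_y[\tau<\infty]\,dy\leq|D| .
\end{equation}
It remains to check that the initial density $m/\lambda$ is at most $C\psi$. If $|x|>\mc R$,
then only radii $r>\mc R/2$ contribute to $m(x)$, so $m(x)\leq\psi(x)/(u|B_{\mc R/2}|)$. On
$B_{\mc R}$, the function $m$ is bounded, and $\psi$ is bounded away from zero because
$\mu((3\mc R/4,\mc R])>0$.
\end{proof}

\subsubsection{Branches that survive}

Let $U$ be uniform on $[0,\delta]$ and independent of $\eta$, and put $Z_n=\eta_{nU}/\sqrt n$.
This is the rescaled separation at time $\delta$ of a pair born at a uniform time in
$[0,\delta]$.

\begin{lemma}\label{rate}
There is $\kappa\in(0,\infty)$ such that $b_n\P[Z_n\neq0]$ and
$b_n\P[\gamma_n\leq|Z_n|\leq1]$ both converge to $\kappa$.
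\end{lemma}

\begin{lemma}\label{apart}
Fix $T<\infty$. The probability that two independent walks come within distance $2\mc R_n$ of
each other by time $T$ tends to zero, uniformly over initial distances in $[\gamma_n,1]$.
\end{lemma}

Both proofs use the functions
\[
f(x)=\begin{cases}
2\log^+\big(|x|/(2\mc R)\big),& d=2,\\[2pt]
\big(1-(2\mc R/|x|)^{d-2}\big)^+,& d\geq3,
\end{cases}
\qquad
g(x)=2\int m(z)\big(f(x+z)-f(x)\big)\,dz .
\]
The function $f$ is Lipschitz and subharmonic on $\R^d$. It vanishes on $B_{2\mc R}$, and is
positive and harmonic outside. Since $m$ is radial and supported in $B_{2\mc R}$, the mean
value property shows that $g\geq0$ and that $g=0$ outside $B_{4\mc R}$. Directly from its
definition, $g$ is bounded, $g(0)=0$, and $g(x)>0$ for $0<|x|\leq2\mc R$.

After rescaling, $f$ is nearly an indicator function. Let $f_n(x)=f(\sqrt n x)/b_n$. There is a
sequence $\theta_n\to0$ such that, for all $x$,
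\begin{equation}\label{sandwich}
(1-\theta_n)\ind_{\{|x|\geq\gamma_n\}}\;\leq\; f_n(x)\;\leq\;
\ind_{\{|x|>2\mc R_n\}}+\theta_n|x| .
\end{equation}
For $d\geq3$ this holds because $f\leq1$ and $\sqrt n\gamma_n\to\infty$. For $d=2$ we have
\[
f_n(x)=\Big(1+\frac{2}{\log n}\log\frac{|x|}{2\mc R}\Big)^+,
\]
so the lower bound follows from $\log\gamma_n=o(\log n)$, and the upper bound from
$\log y\leq y$.

\begin{proof}[Proof of Lemma~\ref{rate}]
The difference $f(y)-f(x)$ vanishes unless $|x|>2\mc R$ or $|y|>2\mc R$. So, by \eqref{qfacts},
the generator of $\eta$ maps $f$ to $g$. Since $f(\eta_0)=0$, Dynkin's formula gives
\[
\E[f(\eta_t)]=\int_0^t\E[g(\eta_{t'})]\,dt'
\;\uparrow\;\kappa:=\int_0^\infty\E[g(\eta_{t'})]\,dt'\qquad\text{as }t\to\infty.
\]
Here $\kappa<\infty$ by Lemma~\ref{green}, and $\kappa>0$ because $g(\eta_0)>0$ almost surely.
As $n\delta\to\infty$, it follows that $b_n\E[f_n(Z_n)]=\E[f(\eta_{nU})]\to\kappa$. Hence, by
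\eqref{sandwich},
\begin{equation}\label{squeeze}
(1-\theta_n)\,b_n\P[|Z_n|\geq\gamma_n]\;\leq\;\kappa+o(1)\;\leq\;
b_n\P[Z_n\neq0]+\theta_nb_n\E|Z_n| .
\end{equation}
Applying \eqref{doob} to each of the two lineages gives
\[
b_n\P[|Z_n|>1]\leq b_n\E|Z_n|\leq b_n\big(2\mc R_n+4\sigma\sqrt{d\,\delta}\big)\to0,
\]
and Lemma~\ref{green} gives
\[
b_n\P[0<|Z_n|<\gamma_n]\leq\frac{b_n}{n\delta}\,C\,|B_{\sqrt n\gamma_n}|
=O(b_n\delta^{d-1})\to0 .
\]
Thus $b_n\P[Z_n\neq0]$, $b_n\P[|Z_n|\geq\gamma_n]$ and $b_n\P[\gamma_n\leq|Z_n|\leq1]$ differ by
$o(1)$. By \eqref{squeeze}, all three tend to $\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{apart}]
Let $M$ be the difference of the walks, and let $\rho$ be the first time that
$|M|\leq2\mc R_n$. Since $g\geq0$, the process $f_n(M_t)$ is a submartingale. By optional
stopping, \eqref{sandwich} and \eqref{doob},
\[
1-\theta_n\leq f_n(M_0)\leq\E[f_n(M_{\rho\wedge T})]
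\leq\P[\rho>T]+\theta_n\big(1+4\sigma\sqrt{d\,T}\big).\qedhere
\]
\end{proof}

\subsection{Convergence to branching Brownian motion}\label{conv}

From now on we work with the rescaled dual, and we set $V=\lambda\kappa$.

\subsubsection{The limb}

\begin{defn}[Limb]
Start the rescaled dual from one particle at the origin. Let $H$ be the first multiple of
$\delta$ at which more than one particle is present. The \emph{limb} is the dual run up to time
$H$. Its \emph{blocks} are its restrictions to the intervals $[(j-1)\delta,j\delta]$,
$1\leq j\leq H/\delta$. Let $X^1$ and $X^2$ be the lineages that choose, respectively, the
first and the second parent at every selective event.

A block is \emph{bad} if it contains two or more branchings, or if it ends with two particles
whose distance is not in $[\gamma_n,1]$. The limb is \emph{good} if it has no bad block.
\end{defn}

Each block starts from a single particle. So in a good limb the only particles at a time
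$t\leq H$ are $X^1_t$ and $X^2_t$, which may coincide, and $\gamma_n\leq|X^1_H-X^2_H|\leq1$.

\begin{lemma}\label{limb}
The limb is good with probability tending to one. Moreover, let $W$ be a Brownian motion from
$0$ with variance parameter $\sigma^2$, and let $E$ be an independent exponential variable of
rate $V$. The limbs for all $n$ can be defined on one probability space with $(W,E)$, in such a
way that
\[
|H-E|+\max_{i=1,2}\,\sup_{t\leq H}|X^i_t-W_t|\to0\qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
\emph{Branching in the first block.} Let $S<S'$ be the times of the first two branchings of the
dual. Then $S$ is exponential with rate $\lambda b_n$. There are at most two particles before
$S'$, so
\[
\P[S'\leq\delta]\leq2(\lambda b_n\delta)^2=o(\delta).
\]
From each of the two parents at time $S$, follow the lineage that always chooses the first
parent. Their difference $\Delta_t$ at time $S+t$ is independent of $S$ and distributed as
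$\eta_{nt}/\sqrt n$. Hence, uniformly over Borel sets $D$,
\[
\P[S\leq\delta,\ \Delta_{\delta-S}\in D]
=\int_0^\delta\lambda b_ne^{-\lambda b_nt}\,\P[\Delta_{\delta-t}\in D]\,dt
=(1+o(1))\,\lambda\delta\,b_n\P[Z_n\in D].
\]
If $S\leq\delta<S'$, these two lineages account for all the particles at time $\delta$. So
Lemma~\ref{rate} gives
\begin{equation}\label{block}
\P[H=\delta]=V\delta+o(\delta),\qquad \P[\text{the first block is bad}]=o(\delta).
\end{equation}

\emph{Motion in the first block.} Define $Y$ on $[0,\delta]$ to be $X^1$ if $S>\delta$, and to
be an independent neutral walk from $0$ otherwise. Conditionally on $S>\delta$, the path
$X^1=X^2$ is a neutral walk and $H>\delta$. Therefore $Y$ is a neutral walk, independent of the
pair of events $\{S\leq\delta\}$ and $\{H=\delta\}$. The error
\[
\mc E=\max_{i=1,2}\,\sup_{t\leq\delta}|X^i_t-Y_t|
\]
vanishes unless $S\leq\delta$. The neutral part of each $X^i$ is also independent of
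$\{S\leq\delta\}$, because $S$ is the time of the first selective jump of $X^i$. We bound $Y$
and the two neutral parts by \eqref{doob}, and each selective jump by $2\mc R_n$, to get
\begin{equation}\label{error}
\E[\mc E]\leq 6\sigma\sqrt{d\,\delta}\;\P[S\leq\delta]+4\mc R_n\lambda b_n\delta
=O(b_n\delta^{3/2})=o(\delta).
\end{equation}

\emph{Adding up the blocks.} Take an infinite sequence of independent copies of the first
block, each with its own $Y$. By the Markov property and translation invariance, we obtain the
limb by joining these end to end, up to and including the first that ends with more than one
particle. Join all the copies of $Y$ as well. This gives a neutral walk $Y$ on $[0,\infty)$
that is independent of $H$.

By \eqref{block}, $H/\delta$ is geometric with mean $(1+o(1))/(V\delta)$. So $H$ converges in
law to $E$. By Wald's identity, \eqref{block} and \eqref{error}, both the number of bad blocks
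in the limb and the sum of the errors $\mc E$ over its blocks have mean $o(1)$. Hence the limb
is good with probability tending to one, and $\max_i\sup_{t\leq H}|X^i_t-Y_t|\to0$ in
probability.

By Donsker's theorem and independence, $(Y,H)$ converges in law to $(W,E)$. By Skorohod's
representation theorem we may assume that, almost surely, $H\to E$ and $Y\to W$ locally
uniformly. Finally, for each $n$, sample the limb from its conditional law given $(Y,H)$.
\end{proof}

\subsubsection{The tree of limbs}

For each finite word $v$ in the letters $1,2$, take an independent copy of the construction in
Lemma~\ref{limb}. Denote its ingredients by $X_v^1,X_v^2,H_v,W_v,E_v$, and the length of $v$ by
$|v|$. The \emph{tree} is the following particle system. The limb with the empty label starts
at $p$ at time $0$. When limb $v$ ends, limbs $v1$ and $v2$ start from the final positions of
its lineages $X_v^1$ and $X_v^2$.

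Let $t_v$ and $e_v$ be the sums of $H_{v'}$ and of $E_{v'}$ over the proper prefixes $v'$ of
$v$. Thus limb $v$ is alive during $[t_v,t_v+H_v)$. For an infinite word $w=w_1w_2\cdots$ with
prefixes $w|k=w_1\cdots w_k$, put
\begin{equation}\label{paths}
\begin{aligned}
l^w(t)&=p+\sum_{k\geq0}X^{w_{k+1}}_{w|k}\big((t-t_{w|k})^+\wedge H_{w|k}\big),\\
\beta^w(t)&=p+\sum_{k\geq0}W_{w|k}\big((t-e_{w|k})^+\wedge E_{w|k}\big).
\end{aligned}
\end{equation}
The paths $\beta^w$ form $\BBM(p,V)$. Each $l^w$ is a walk, by the strong Markov property,
because it joins independent walks, each run up to a stopping time of its own limb.

We now couple the tree to the dual. Let $\zeta$ be the first time at which either a limb that
is not good ends, or two particles of different living limbs are within distance $2\mc R_n$.
Consider the configuration of the tree at a time before $\zeta$. No event of the rescaled dual
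can cover particles from two limbs. So the transition rates of the dual from this
configuration, which specify the particles marked and the positions of their parents, are the
sums of those for the separate limbs. These are exactly the rates of the tree. Also, when a
good limb ends, its two particles are merely relabelled. We therefore obtain a realisation of
$\mc P^{(n)}(p)$ by following the tree up to time $\zeta$, and then letting all the particles
present (including all those of a limb ending at $\zeta$) evolve as the rescaled dual, with
fresh randomness.

\begin{proof}[Proof of Theorem~\ref{main}]
We use the coupling just described. Branching Brownian motion does not explode, so we can fix
$K$ such that $\P[\min_{|v|=K}e_v>T]\geq1-\epsilon/2$. Let $\mc W$ be the set of the $2^K$
infinite words whose letters after the $K$th all equal $1$. Let $G_n$ be the event that:
\begin{enumerate}
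\item[(a)] $t_v>T$ and $e_v>T$ whenever $|v|=K$;
\item[(b)] every limb $v$ with $|v|<K$ is good;
\item[(c)] for all distinct $w,w'\in\mc W$, with longest common prefix $v$, we have
$|l^w(t)-l^{w'}(t)|>2\mc R_n$ whenever $t_v+H_v\leq t\leq T$.
\end{enumerate}
By Lemma~\ref{limb}, (a) has probability at least $1-\epsilon/2-o(1)$, and (b) has probability
$1-o(1)$. For (c), condition on limb $v$ and its ancestors. After time $t_v+H_v$, the paths
$l^w$ and $l^{w'}$ use disjoint sets of new limbs, so they are independent walks. If limb $v$
is good, their initial distance is in $[\gamma_n,1]$, and Lemma~\ref{apart} applies. There are
fewer than $4^K$ pairs, so $\P[G_n]\geq1-\epsilon/2-o(1)$.

Suppose that $G_n$ occurs. By (a) and (b), each particle of a limb $v$ alive at a time
$t\leq T$ is at $l^w(t)$ for some $w\in\mc W$ that begins with $v$. If two limbs are alive
together, then neither is an ancestor of the other, and their last common ancestor has ended.
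So (b) and (c) give $\zeta>T$, and the dual agrees with the tree on $[0,T]$.

It follows that, on $[0,T]$, every $l^w$ with $w\in\mc W$ is a lineage of the dual. Conversely,
any lineage of the dual passes, up to time $T$, through limbs $w|0,w|1,\ldots$ for some
$w\in\mc W$. These limbs are good, so its distance from $l^w$ on $[0,T]$ is at most
\[
\max_{|v|<K}\,\sup_{t\leq H_v}|X^1_v(t)-X^2_v(t)|,
\]
which tends to zero in probability by Lemma~\ref{limb}.

By (a), every path of $\BBM(p,V)$ agrees on $[0,T]$ with some $\beta^w$, $w\in\mc W$. It
remains to compare $l^w$ with $\beta^w$. Again by (a), only the terms with $k<K$ in
\eqref{paths} contribute for $t\leq T$. The difference between corresponding terms tends to
zero in probability, uniformly in $t$, by Lemma~\ref{limb} and the uniform continuity of
Brownian paths on compact intervals. Hence
\[
\ind_{G_n}\max_{w\in\mc W}\,\sup_{t\leq T}|l^w(t)-\beta^w(t)|\to0\qquad\text{in probability.}
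\]
The event in the theorem therefore has probability at least $1-\epsilon/2-o(1)$, which exceeds
$1-\epsilon$ for large $n$.
\end{proof}

\end{document}
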